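\documentclass[a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sp}{\mathbb{S}^N_+}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[A short proof of fractional boundary asymptotics]
{A short proof of boundary asymptotics and strong unique continuation for fractional elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification:} 35R11, 35B60, 35C20.\\
\indent{\it Keywords:} Fractional Laplacian; unique continuation; boundary asymptotics; frequency function.}

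\begin{abstract}
We give a short proof of the theorem of De Luca, Felli and Vita on the leading term of solutions to $(-\Delta)^su=hu$ at a boundary point near which $u$ vanishes outside the domain. Testing the extended equation with a dilation of the solution shows that the vanishing order is finite. The leading term is then read off from the first pole of a power series. The proof uses no boundary regularity theory, approximating problems or compactness, and it applies to $C^{1,\alpha}$ boundaries as well as to $C^{1,1}$ ones.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $N\geq2$, $s\in(0,1)$ and a bounded domain $\Omega\subset\R^N$. This note concerns the way in which a solution of
\begin{equation}\label{eq:frac}
(-\Delta)^su=hu\qquad\text{in }\Omega
\end{equation}
vanishes at a point $x_0\in\partial\Omega$, when $u$ is zero on the part of $\R^N\setminus\Omega$ close to $x_0$.

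At interior points, asymptotics and strong unique continuation were obtained by Fall and Felli \cite{FF}, who applied the frequency method of Garofalo and Lin \cite{GL} to the Caffarelli--Silvestre extension \cite{CS}; see \cite{Ru} for an approach by Carleman estimates. For local equations, unique continuation at the boundary is studied in \cite{AE,KN}, among others. The fractional problem at $C^{1,1}$ boundary points was solved by De Luca, Felli and Vita \cite{DFV}. Their method has since been adapted to conical points \cite{DFVcone} and to spectral fractional Laplacians \cite{DFS,DFVedge}. Our purpose is to prove the main results of \cite{DFV} by a simpler argument.

We assume that
\begin{equation}\label{eq:h}
h\in W^{1,p}(\Omega)\quad\text{for some }p>\frac N{2s}.
\end{equation}
As in \cite[Section 2]{DFV}, we take coordinates $x=(x',x_N)$ in which $x_0=0$ and the outer normal at $x_0$ is $e_N$. Writing $B_r'=\{x\in\R^N:|x|<r\}$, we suppose that, for some $R>0$ and $\alpha\in(0,1]$,
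\begin{equation}\label{eq:g}
\Omega\cap B_R'=\{x\in B_R':x_N<g(x')\},\qquad g\in C^{1,\alpha}(\R^{N-1}),\quad g(0)=0,\quad\nabla g(0)=0.
\end{equation}
The setting of \cite{DFV} is $\alpha=1$. Let $\mathcal D^{s,2}(\R^N)$ be the completion of $C_c^\infty(\R^N)$ for the norm $\|(-\Delta)^{s/2}u\|_{L^2}$. An element $u$ of this space is a weak solution of \eqref{eq:frac} if $(u,\varphi)_{\mathcal D^{s,2}(\R^N)}=\int_\Omega hu\varphi\,dx$ for all $\varphi\in C_c^\infty(\Omega)$. The outer Dirichlet condition is
\begin{equation}\label{eq:dir}
u=0\quad\text{a.e. in }B_R'\setminus\Omega.
\end{equation}

Put $a=1-2s\in(-1,1)$ and write $z=(x,t)\in\R^{N+1}_+=\R^N\times(0,\infty)$. Let $\mathcal D^{1,2}(\R^{N+1}_+,t^adz)$ be the completion of $C_c^\infty(\overline{\R^{N+1}_+})$ for the norm $(\int t^a|\nabla U|^2dz)^{1/2}$. By \cite{CS}, each weak solution $u$ of \eqref{eq:frac} is the trace $\Tr U$ on $\{t=0\}$ of some $U$ in this space which satisfies
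\begin{equation}\label{eq:ext}
\int_{\R^{N+1}_+}t^a\nabla U\cdot\nabla\phi\,dz=\kappa_s\int_\Omega h\Tr U\Tr\phi\,dx
\end{equation}
for all $\phi\in C_c^\infty(\overline{\R^{N+1}_+})$ with $\Tr\phi\in C_c^\infty(\Omega)$. Here $\kappa_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$.

The limit profiles come from a mixed Dirichlet--Neumann problem on $\Sp=\{z\in\R^{N+1}_+:|z|=1\}$. Let $\Gamma^+=\{(x,0):x_N\geq0\}$ and let $\mathcal H_0$ be the closure of $C_c^\infty(\overline{\Sp}\setminus\Gamma^+)$ in $H^1(\Sp,t^adS)$. A function $Y\in\mathcal H_0\setminus\{0\}$ is an eigenfunction with eigenvalue $\mu$ if
\begin{equation}\label{eq:eig}
\int_{\Sp}t^a\,\nabla_{\mathbb S^N}Y\cdot\nabla_{\mathbb S^N}\varphi\,dS=\mu\int_{\Sp}t^a\,Y\varphi\,dS\quad\text{for all }\varphi\in\mathcal H_0.
\end{equation}
We show in Appendix \ref{app} that the eigenvalues are
\[
\mu_k=(k+s)(k+N-s),\qquad k\in\mathbb N=\{0,1,2,\dots\},
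\]
and that the eigenfunctions are continuous on $\overline{\Sp}$ and not identically zero on $\{t=0\}$.

For $\alpha=1$, the next three statements are the main results of \cite{DFV}. We write $B_r$ for the ball of radius $r$ centred at the origin of $\R^{N+1}$, and $B_r^+=B_r\cap\R^{N+1}_+$.

\begin{Theorem}\label{t:u}
Assume \eqref{eq:h} and \eqref{eq:g}. Let $u\in\mathcal D^{s,2}(\R^N)\setminus\{0\}$ be a weak solution of \eqref{eq:frac} satisfying \eqref{eq:dir}. Then, for some $k_0\in\mathbb N$ and some eigenfunction $Y$ of \eqref{eq:eig} with eigenvalue $\mu_{k_0}$,
\[
\frac{u(\lambda x)}{\lambda^{k_0+s}}\to|x|^{k_0+s}\,Y\Big(\frac x{|x|},0\Big)\quad\text{in $H^s(B_1')$ as }\lambda\to0^+.
\]
\end{Theorem}

This follows by taking traces in the corresponding statement for the extension.

\begin{Theorem}\label{t:U}
Assume \eqref{eq:h} and \eqref{eq:g}. Let $U\in\mathcal D^{1,2}(\R^{N+1}_+,t^adz)\setminus\{0\}$ satisfy \eqref{eq:ext}, and let $u=\Tr U$ satisfy \eqref{eq:dir}. Then, for some $k_0\in\mathbb N$ and some eigenfunction $Y$ of \eqref{eq:eig} with eigenvalue $\mu_{k_0}$,
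\[
\frac{U(\lambda z)}{\lambda^{k_0+s}}\to|z|^{k_0+s}\,Y\Big(\frac z{|z|}\Big)\quad\text{in $H^1(B_1^+,t^adz)$ as }\lambda\to0^+.
\]
\end{Theorem}

\begin{Corollary}\label{c:ucp}
Assume \eqref{eq:h} and \eqref{eq:g}.
\begin{itemize}
\item[\rm(i)] If a weak solution $u$ of \eqref{eq:frac} satisfies \eqref{eq:dir} and $u(x)=O(|x|^k)$ as $x\to0$ for every $k\in\mathbb N$, then $u\equiv0$ in $\R^N$.
\item[\rm(ii)] If $U\in\mathcal D^{1,2}(\R^{N+1}_+,t^adz)$ satisfies \eqref{eq:ext}, its trace satisfies \eqref{eq:dir}, and $U(z)=O(|z|^k)$ as $z\to0$ for every $k\in\mathbb N$, then $U\equiv0$ in $\R^{N+1}_+$.
\end{itemize}
\end{Corollary}

The main obstacle is that $\nabla U$ may be singular along $\partial\Omega$, so that the Rellich--Ne\v cas identity cannot be integrated directly. In \cite{DFV} the boundary is straightened by a special diffeomorphism modelled on \cite{AE}. The domain and the potential are then approximated, and regularity at an edge is proved for the approximate solutions. A monotonicity formula with variable coefficients, a compactness argument and a study of Fourier coefficients follow, and the eigenvalues are found through a Liouville theorem of \cite{AR}. We replace this scheme by three steps.

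\emph{The vanishing order is finite.} Where $\Omega$ is star-shaped, the difference between $U$ and a dilation of $U$ can be used as a test function. Expanding the energy then gives the Pohozaev inequality directly for weak solutions. Dilations were used in this way by Ros-Oton and Serra \cite{RS1,RS2} to prove nonexistence theorems. To obtain star-shapedness we move the centre slightly into $\Omega$, an idea of Kukavica and Nystr\"om \cite{KN}. The operator is left unchanged in this step.

\emph{A finite order forces a leading term.} After the obvious flattening of the boundary, the dyadic rescalings of $U$ satisfy a linear recurrence up to an exponentially small relative error. Their generating function therefore extends meromorphically beyond its circle of convergence. The pole on that circle gives the exponent, the profile, its nontriviality and the strong convergence all at once. This device is known for difference equations \cite{AP} and is a discrete form of the transform method of \cite{AN}. For local equations, expansions are deduced from a finite vanishing order, by other means, in \cite{Han,KZ,KL}.

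\emph{The spherical problem is explicit.} We write down a family of homogeneous solutions and check that it is complete by the Weierstrass theorem. Functions of the same form appear in the regularity theory of slit domains \cite{DS,JN,KRS}.

None of the results of the papers just mentioned is used below. Besides the extension, we rely only on textbook analysis and on the two facts about weighted Sobolev spaces stated in Section~\ref{s:spaces}.

Section \ref{s:setting} contains the functional setting and the Pohozaev inequality. In Section \ref{s:freq} we bound the vanishing order, and in Section \ref{s:blow} we prove the main results. Appendix \ref{app}, which depends only on Section~\ref{s:spaces}, treats problem \eqref{eq:eig}.

\section{Functional setting and a Pohozaev type inequality}\label{s:setting}

\subsection{Weighted spaces and test functions}\label{s:spaces}
For an open set $\mathcal O\subset\R^{N+1}_+$, let $H^1(\mathcal O,t^adz)$ be the space of functions which lie in $L^2(\mathcal O,t^adz)$ together with their weak gradient. Set $\X=H^1(B_1^+,t^adz)$. We use two standard facts.
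\begin{itemize}
\item Since $|t|^a$ is an $A_2$ weight, mollifications converge in $L^2(\R^{N+1},|t|^adz)$; see \cite{Ki}. By even reflection and dilation, $C^\infty(\overline{B_1^+})$ is therefore dense in $\X$.
\item The trace is bounded from $\X$ to $H^s(B_1')$, and hence to $L^{2N/(N-2s)}(B_1')$; see \cite{Ne} and \cite[Proposition 2.1]{JLX}.
\end{itemize}
We omit the symbol $\Tr$ in integrals with respect to $dx$. Define
\[
D(v,w)=\int_{B_1^+}t^a\nabla v\cdot\nabla w\,dz,\qquad (v,w)_S=\int_{\Sp}t^avw\,dS,\qquad\|v\|_S^2=(v,v)_S.
\]
For smooth $v$, the divergence theorem gives $\|v\|_S^2=\int_{B_1^+}t^a\big((N+1+a)v^2+2v\,z\cdot\nabla v\big)dz$. Hence restriction to $\Sp$ is bounded from $\X$ to $L^2(\Sp,t^adS)$, and the scalar product
\[
\langle v,w\rangle=D(v,w)+(v,w)_S
\]
defines an equivalent norm $\|\cdot\|$ on $\X$, which we use from now on. The dilations $v\mapsto v(\tau\,\cdot)$, $\frac12\leq\tau\leq1$, are uniformly bounded on $\X$ and strongly continuous in $\tau$. Since $p>N/(2s)$, H\"older's inequality gives
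\begin{equation}\label{eq:holder}
\int_{B_1'}|fvw|\,dx\leq C\|f\|_{L^p(B_1')}\|v\|\,\|w\|\qquad\text{for }v,w\in\X.
\end{equation}
We also need a routine density statement.

\begin{Lemma}\label{l:dense}
Let $R>0$, let $g$ be continuous, and let $K=\{(x,0):x_N\geq g(x')\}$. Suppose that $\phi\in H^1(\R^{N+1}_+,t^adz)$ vanishes outside a compact subset of $B_R$ and that $\Tr\phi=0$ a.e. on $K$. Then $\phi$ is a limit in $H^1(\R^{N+1}_+,t^adz)$ of functions in $C_c^\infty(B_R\setminus K)$.
\end{Lemma}

\begin{proof}
After a small translation in the direction $-e_N$, we may assume that $\Tr\phi=0$ on the support of some $\chi\in C_c^\infty(\R^N)$ which equals $1$ near $K\cap\overline{B_R}$. For a.e. $x$ in that support, the Cauchy--Schwarz inequality gives $\phi(x,t)^2\leq\frac{t^{2s}}{2s}\int_0^t\tau^a|\partial_t\phi(x,\tau)|^2d\tau$. Thus
\[
\frac1{\e^2}\int_{\{t<\e\}}t^a\chi^2\phi^2\,dz\leq\frac1{4s}\int_{\{t<\e\}}t^a\chi^2|\partial_t\phi|^2\,dz\to0\quad\text{as }\e\to0^+.
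\]
So $(1-\chi(x)\vartheta(t/\e))\phi\to\phi$, where $\vartheta\in C_c^\infty(-1,1)$ equals $1$ near $0$. These functions are supported in compact subsets of $B_R\setminus K$, and it remains to reflect them evenly and mollify.
\end{proof}

\subsection{The rescaled equation}
In the rest of Sections \ref{s:setting}--\ref{s:blow}, $U$ is as in Theorem \ref{t:U}. It solves $\Delta U+\frac at\partial_tU=0$ in $\R^{N+1}_+$, so it is real analytic there and
\begin{equation}\label{eq:analytic}
U\text{ does not vanish identically on any nonempty open subset of }\R^{N+1}_+.
\end{equation}
We may assume that $p<\infty$. Cutting off $h$, reflecting it across the graph of $g$ and decreasing $R$, we find $V\in W^{1,p}(\R^N)$ with $V=\kappa_sh$ in $\Omega\cap B_R'$. By \eqref{eq:ext}, \eqref{eq:holder} and Lemma \ref{l:dense},
\begin{equation}\label{eq:weak}
\int_{\R^{N+1}_+}t^a\nabla U\cdot\nabla\phi\,dz=\int_{\R^N}VU\phi\,dx
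\end{equation}
for every $\phi\in H^1(\R^{N+1}_+,t^adz)$ which vanishes outside a compact subset of $B_R$ and has zero trace outside $\Omega$. We set
\[
\delta=\min\{\alpha,\,2s-N/p\}\in(0,1].
\]

Given a centre $c\in\R^N$, identified with $(c,0)$, and a radius $r>0$, define
\[
v_r(z)=U(c+rz),\qquad V_r(x)=r^{2s}V(c+rx),\qquad Q_r(v,w)=D(v,w)-\int_{B_1'}V_r\,vw\,dx.
\]
Constants denoted by $C$ never depend on centres or radii. For $0<r<\sigma\leq1$ we have
\begin{equation}\label{eq:V}
\|V_r\|_{L^p(B_1')}\leq Cr^\delta,\qquad\|V_\sigma-V_r\|_{L^p(B_1')}\leq Cr^{\delta-1}(\sigma-r).
\end{equation}
The first bound is a change of variables. For smooth $V$, the second follows by integrating
\[
\|\partial_rV_r\|_{L^p(B_1')}=r^{2s-1}\big\|2sV(c+rx)+rx\cdot\nabla V(c+rx)\big\|_{L^p(B_1')}\leq Cr^{\delta-1}\|V\|_{W^{1,p}(\R^N)},
\]
and it extends to all $V$ by density. By \eqref{eq:holder} and \eqref{eq:V}, we can fix $0<R_0<\min\{1,R/2\}$ such that
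\begin{equation}\label{eq:coerc}
Q_r(w,w)+\|w\|_S^2\geq\tfrac12\|w\|^2\qquad\text{for all }w\in\X,\ c\in\R^N,\ 0<r\leq R_0.
\end{equation}

\subsection{A Pohozaev type inequality}
We call the pair $(c,\bar r)$ \emph{admissible} if $|c|\leq R_0$, $0<\bar r\leq R_0$, and
\begin{equation}\label{eq:star}
c+\tau(x-c)\in\Omega\quad\text{whenever }x\in\Omega,\ |x-c|<\bar r,\ 0<\tau<1.
\end{equation}
For such a pair and $0<r\leq\bar r$, let
\[
H(r)=\|v_r\|_S^2,\qquad E(r)=Q_r(v_r,v_r)=r^{2s-N}\bigg(\int_{c+B_r^+}t^a|\nabla U|^2dz-\int_{c+B_r'}VU^2dx\bigg).
\]
By polar coordinates, $r\mapsto v_r|_{\Sp}$ is a locally absolutely continuous curve in $L^2(\Sp,t^adS)$, with derivative $\dot v_r(\theta)=\theta\cdot\nabla U(c+r\theta)$. The functions $H$ and $E$ are also locally absolutely continuous on $(0,\bar r]$.

\begin{Proposition}\label{p:poho}
If $(c,\bar r)$ is admissible, then for a.e. $r\in(0,\bar r)$
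\begin{align}
E(r)&=r\,(\dot v_r,v_r)_S=\tfrac r2H'(r),\label{eq:H'}\\
E'(r)&\geq2r\|\dot v_r\|_S^2-Cr^{\delta-1}\big(E(r)+H(r)\big).\label{eq:E'}
\end{align}
\end{Proposition}

\begin{proof}
Let $r$ be a Lebesgue point of $r\mapsto\dot v_r\in L^2(\Sp,t^adS)$ at which $E$ is differentiable. Let $w\in\X$ satisfy
\begin{equation}\label{eq:w}
\Tr w=0\quad\text{a.e. on }\{x\in B_1':c+rx\notin\Omega\}.
\end{equation}
We rescale \eqref{eq:weak} and test it with $\chi_\e w$, where $\chi_\e(z)=\min\{1,(1-|z|)_+/\e\}$. This gives
\[
\int_{B_1^+}t^a\chi_\e\nabla v_r\cdot\nabla w\,dz-\int_{B_1'}\chi_\e V_rv_rw\,dx=\frac r\e\int_{1-\e}^1\tau^{N+a}\big(\dot v_{\tau r},w(\tau\,\cdot)\big)_S\,d\tau.
\]
Since $r$ is a Lebesgue point and $\|w(\tau\,\cdot)-w\|_S\to0$ as $\tau\to1^-$, letting $\e\to0^+$ yields
\begin{equation}\label{eq:green}
Q_r(v_r,w)=r\,(\dot v_r,w)_S.
\end{equation}
The choice $w=v_r$ proves \eqref{eq:H'}.

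Now let $r<\sigma<\bar r$. If $x\in B_1'$ and $c+rx\notin\Omega$, then $c+\sigma x\notin\Omega$ by \eqref{eq:star}. Hence $w=v_\sigma-v_r$ satisfies \eqref{eq:w}. Expanding the quadratic form, we get
\begin{align*}
E(\sigma)-E(r)&=2Q_r(v_r,w)+Q_r(w,w)-\int_{B_1'}(V_\sigma-V_r)\,v_\sigma^2\,dx\\
&\geq2r\,(\dot v_r,w)_S-\|w\|_S^2-Cr^{\delta-1}(\sigma-r)\big(E(\sigma)+H(\sigma)\big).
\end{align*}
Here we used \eqref{eq:green} for the first term, \eqref{eq:coerc} for the second, and \eqref{eq:holder}, \eqref{eq:V}, \eqref{eq:coerc} for the third. Divide by $\sigma-r$ and let $\sigma\to r^+$. Since $w/(\sigma-r)\to\dot v_r$ in $L^2(\Sp,t^adS)$, we obtain \eqref{eq:E'}.
\end{proof}

\section{Frequency function and finite vanishing order}\label{s:freq}

In this section we show that $U$ does not vanish to infinite order at the origin. Set
\[
M_c(r)=\int_{c+B_r^+}t^aU^2\,dz,
\]
which is positive by \eqref{eq:analytic}. The usual frequency computation gives a three-ball inequality at admissible centres.

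\begin{Lemma}\label{l:three}
There is $C_1>0$ such that, if $(c,\bar r)$ is admissible and $0<r_1<r_2<r_3\leq\bar r$, then
\[
\log\frac{M_c(r_2)}{M_c(r_1)}\leq\beta\log\frac{M_c(r_3)}{M_c(r_2)},\qquad\text{where }\beta=e^{C_1\bar r^\delta}\,\frac{\log(r_2/r_1)}{\log(r_3/r_2)}.
\]
\end{Lemma}

\begin{proof}
If $H(r)=0$, then $v_r|_{B_1^+}$, extended by zero, is a test function for the rescaled equation \eqref{eq:weak}, so $E(r)=0$. Then $\|v_r\|=0$ by \eqref{eq:coerc}, against \eqref{eq:analytic}. Hence the frequency $\mathcal N=E/H$ is well defined on $(0,\bar r]$, and $\mathcal N>-1$ by \eqref{eq:coerc}. Proposition \ref{p:poho} and the Cauchy--Schwarz inequality give
\[
\mathcal N'\geq\frac{2r\big(\|\dot v_r\|_S^2\|v_r\|_S^2-(\dot v_r,v_r)_S^2\big)}{H^2}-Cr^{\delta-1}(\mathcal N+1)\geq-Cr^{\delta-1}(\mathcal N+1).
\]
Let $G(r)=r^{N+2-2s}H(r)$ and $\nu=N-2s+2(\mathcal N+1)>0$. Then $rG'/G=\nu$ by \eqref{eq:H'}, and $\nu'\geq-Cr^{\delta-1}\nu$. Therefore, with $C_1=C/\delta$,
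\[
\nu(r)\leq e^{C_1\bar r^\delta}\nu(\sigma)\qquad\text{for }0<r<\sigma\leq\bar r.
\]
Fix $\tau\in(0,1]$. We average this inequality over $r\in(\tau r_1,\tau r_2)$ and $\sigma\in(\tau r_2,\tau r_3)$, with respect to $dr/r$ and $d\sigma/\sigma$. The result is
\[
\log\frac{G(\tau r_2)}{G(\tau r_1)}\leq\beta\log\frac{G(\tau r_3)}{G(\tau r_2)},\qquad\text{that is,}\qquad G(\tau r_2)\leq G(\tau r_1)^{\frac1{1+\beta}}\,G(\tau r_3)^{\frac\beta{1+\beta}}.
\]
Since $M_c(r)=\int_0^1G(\tau r)\,\frac{d\tau}\tau$, H\"older's inequality gives $M_c(r_2)\leq M_c(r_1)^{\frac1{1+\beta}}M_c(r_3)^{\frac\beta{1+\beta}}$, as claimed.
\end{proof}

Following \cite{KN}, we now use a different centre at each scale.

\begin{Proposition}\label{p:finite}
There is $C_2>0$ such that $M_0(2^{-n})\geq e^{-C_2n}$ for all $n\geq1$.
\end{Proposition}

\begin{proof}
By \eqref{eq:g}, there is $\Lambda>0$ with $|\nabla g(x')|\leq\Lambda|x'|^\alpha$ for $|x'|\leq R$. For small $r>0$ put
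\[
\e=2\Lambda(2r)^{1+\alpha}<r/4,\qquad c=-\e e_N.
\]
The pair $(c,2r)$ is admissible. Indeed, let $x\in\Omega$, $|x-c|<2r$ and $0<\tau<1$. Then $|x'|<2r$, so $|g(x')|\leq\e/2$ and $|g(x')-g(\tau x')|\leq(1-\tau)\e/2$. The last coordinate of $c+\tau(x-c)$ is therefore
\[
\tau x_N-(1-\tau)\e<g(x')-(1-\tau)\big(g(x')+\e\big)\leq g(x')-(1-\tau)\frac\e2\leq g(\tau x'),
\]
which is \eqref{eq:star}.

Apply Lemma \ref{l:three} with $r_1=\frac r2-\e$, $r_2=r+\e$, $r_3=2r-\e$. Since $\e/r=O(r^\alpha)$, we have $\beta\leq1+Cr^\delta$. Moreover $c+B_{r_1}^+\subset B_{r/2}^+$, $B_r^+\subset c+B_{r_2}^+$ and $c+B_{r_3}^+\subset B_{2r}^+$. Hence
\[
\log\frac{M_0(r)}{M_0(r/2)}\leq\log\frac{M_c(r_2)}{M_c(r_1)}\leq\beta\log\frac{M_c(r_3)}{M_c(r_2)}\leq(1+Cr^\delta)\log\frac{M_0(2r)}{M_0(r)}.
\]
As $\prod_n(1+C2^{-n\delta})<\infty$, the ratios $M_0(2^{-n})/M_0(2^{-n-1})$ are bounded, and the claim follows.
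\end{proof}

\section{Dyadic blow-up and local asymptotics}\label{s:blow}

\subsection{A recurrence for the rescaled solutions}
Let
\[
\X_0=\{w\in\X:\Tr w=0\text{ a.e. on }B_1'\cap\{x_N\geq0\}\}.
\]
Proposition \ref{p:model} provides finite-dimensional spaces $\Z_k\subset\X_0$, $k\in\mathbb N$. The nonzero elements of $\Z_k$ are the functions $|z|^{k+s}Y(z/|z|)$, where $Y$ is an eigenfunction of \eqref{eq:eig} with eigenvalue $\mu_k$. These eigenfunctions span a dense subspace of $L^2(\Sp,t^adS)$, and
\begin{equation}\label{eq:Z}
\langle\Psi,w\rangle=(k+s+1)\,(\Psi,w)_S\qquad\text{for }\Psi\in\Z_k,\ w\in\X_0.
\end{equation}
By \eqref{eq:Z} and symmetry, the spaces $\Z_k$ are mutually orthogonal in $\X_0$. Let $\Pi_k$ be the orthogonal projection of $\X_0$ onto $\Z_k$, and set
\[
\Pi=\sum_{k\geq0}\Pi_k,\qquad T=\sum_{k\geq0}2^{-k-s}\,\Pi_k.
\]
For every $w\in\X_0$ we have
\begin{equation}\label{eq:Pi}
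w-\Pi w=0\ \text{ on }\Sp\qquad\text{and}\qquad Tw=(\Pi w)(\cdot/2).
\end{equation}
The first identity holds because, by \eqref{eq:Z}, $w-\Pi w$ is orthogonal in $L^2(\Sp,t^adS)$ to every eigenfunction. The second follows from homogeneity.

We flatten the boundary by $F(x,t)=(x',x_N+g(x'),t)$. This map preserves the measures $t^adz$ and $dx$, and its Jacobian matrix is $J_F=\mathrm{Id}+O(|z|^\alpha)$. Put
\[
W_\lambda(z)=U(F(\lambda z)).
\]
Fix $\lambda_0=2^{-n_0}<\min\{1,R/4\}$ so small that $B_{\lambda/2}\subset F(B_\lambda)\subset B_{2\lambda}$ for $0<\lambda\leq\lambda_0$. For these $\lambda$ we have $W_\lambda\in\X_0$, by \eqref{eq:dir}.

\begin{Lemma}\label{l:rec}
Let $\lambda_n=2^{-n}\lambda_0$ and $w_n=W_{\lambda_n}$. Then
\begin{equation}\label{eq:rec}
\|w_{n+1}-Tw_n\|\leq C2^{-n\delta}\|w_n\|\qquad\text{and}\qquad\limsup_{n\to\infty}\|w_n\|^{1/n}>0.
\end{equation}
\end{Lemma}

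\begin{proof}
Let $\phi=w_n-\Pi w_n\in\X_0$. By \eqref{eq:Pi} it can be extended by zero outside $B_1^+$. Testing \eqref{eq:weak} with $\phi(F^{-1}(\cdot)/\lambda_n)$ and changing variables, we get
\[
\int_{B_1^+}t^aA(\lambda_nz)\nabla w_n\cdot\nabla\phi\,dz=\lambda_n^{2s}\int_{B_1'}V(F(\lambda_nx,0))\,w_n\phi\,dx,
\]
where $A=J_F^{-1}(J_F^{-1})^T=\mathrm{Id}+O(|z|^\alpha)$. Since $\phi\perp\Pi w_n$ and $\phi=0$ on $\Sp$, this identity and \eqref{eq:holder} give
\[
\|\phi\|^2=\langle w_n,\phi\rangle=D(w_n,\phi)\leq C\big(\lambda_n^\alpha+\lambda_n^{2s-N/p}\big)\|w_n\|\,\|\phi\|.
\]
By \eqref{eq:Pi}, $w_{n+1}-Tw_n=\phi(\cdot/2)$, and the first claim follows. The second follows from Proposition \ref{p:finite}, because
\[
M_0(\lambda_n/2)\leq\int_{F(B_{\lambda_n}^+)}t^aU^2\,dz=\lambda_n^{N+1+a}\int_{B_1^+}t^aw_n^2\,dz\leq C\|w_n\|^2.\qedhere
\]
\end{proof}

\subsection{The leading term}
The two properties in \eqref{eq:rec} determine the behaviour of $w_n$.

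\begin{Lemma}\label{l:pole}
There exist $k_0\in\mathbb N$ and $\Phi\in\Z_{k_0}\setminus\{0\}$ such that $2^{n(k_0+s)}w_n\to\Phi$ in $\X$.
\end{Lemma}

\begin{proof}
Consider the power series $f(\zeta)=\sum_{n\geq0}w_n\zeta^n$, with values in the complexification of $\X_0$. Its radius of convergence $\varrho$ is positive, since $\|w_{n+1}\|\leq C\|w_n\|$, and finite, by the second part of \eqref{eq:rec}. By the first part, the series
\[
b(\zeta)=w_0+\sum_{n\geq0}(w_{n+1}-Tw_n)\zeta^{n+1}
\]
converges in the larger disc $|\zeta|<2^\delta\varrho$. For $|\zeta|<\varrho$ we have $(\mathrm{Id}-\zeta T)f(\zeta)=b(\zeta)$. Hence the formula
\[
f(\zeta)=(\mathrm{Id}-\zeta T)^{-1}b(\zeta)=b(\zeta)+\sum_{k\geq0}\frac{\zeta}{2^{k+s}-\zeta}\,\Pi_kb(\zeta)
\]
extends $f$ meromorphically to the larger disc, with at most simple poles, located among the points $2^{k+s}$.

There must be a pole on the circle $|\zeta|=\varrho$, for otherwise the radius of convergence would exceed $\varrho$. So $\varrho=2^{k_0+s}$ for some $k_0$, and $\Phi=\Pi_{k_0}b(\varrho)$ is a nonzero element of $\Z_{k_0}$. The point $\varrho$ is the only pole in $|\zeta|\leq\varrho$. Thus
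\[
f(\zeta)-\frac{\Phi}{1-\zeta/\varrho}=\sum_{n\geq0}\big(w_n-\varrho^{-n}\Phi\big)\zeta^n
\]
is holomorphic in a disc of radius greater than $\varrho$. In particular the last series converges at $\zeta=\varrho$, so its terms $\varrho^nw_n-\Phi$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:U}]
Let $\gamma=k_0+s$ and $\Psi=\lambda_0^{-\gamma}\Phi$. Then $\Psi=|z|^\gamma Y(z/|z|)$ for an eigenfunction $Y$ with eigenvalue $\mu_{k_0}$, and $\lambda_n^{-\gamma}w_n\to\Psi$ in $\X$. If $\lambda=\tau\lambda_n$ with $\frac12<\tau\leq1$, homogeneity gives
\[
\lambda^{-\gamma}W_\lambda-\Psi=\tau^{-\gamma}\big(\lambda_n^{-\gamma}w_n-\Psi\big)(\tau\,\cdot).
\]
Hence $\lambda^{-\gamma}W_\lambda\to\Psi$ in $\X$ as $\lambda\to0^+$. By scaling, the convergence also holds in $H^1(B_2^+,t^adz)$.

Finally, $U(\lambda\,\cdot)=W_\lambda\circ\Theta_\lambda$, where $\Theta_\lambda(z)=z-\lambda^{-1}g(\lambda x')e_N$. The maps $\Theta_\lambda$ preserve $t^adz$ and tend to the identity in $C^1(\overline{B_1})$. So, for small $\lambda$, the operators $v\mapsto v\circ\Theta_\lambda$ are uniformly bounded from $H^1(B_2^+,t^adz)$ to $\X$. Moreover $v\circ\Theta_\lambda\to v$ in $\X$ for smooth $v$, and hence for all $v$. Therefore
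\[
\lambda^{-\gamma}U(\lambda\,\cdot)=\big(\lambda^{-\gamma}W_\lambda-\Psi\big)\circ\Theta_\lambda+\Psi\circ\Theta_\lambda\to\Psi\quad\text{in }\X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:u}]
Apply Theorem \ref{t:U} to the extension of $u$, and use the boundedness of $\Tr:\X\to H^s(B_1')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ucp}]
If a nontrivial solution vanished to infinite order, the limit in Theorem \ref{t:u} or Theorem \ref{t:U} would be zero. But $\Psi\neq0$, and $\Tr\Psi\neq0$ by Proposition \ref{p:model}(iv).
\end{proof}

\appendix

\section{Homogeneous solutions and the spectrum on the half-sphere}\label{app}

Let $L=\Delta+\frac at\partial_t=t^{-a}\operatorname{div}(t^a\nabla\,\cdot\,)$. In the half-plane of the variables $(x_N,t)$ we use polar and parabolic coordinates,
\[
x_N=\rho\cos\omega,\quad t=\rho\sin\omega\quad(0<\omega<\pi),\qquad\xi=\rho-x_N,\quad\eta=\rho+x_N.
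\]
The pair $(\xi,\eta)$ ranges over $(0,\infty)^2$, and $\Gamma^+=\{\xi=0\}$. We have $|\nabla\xi|^2=2\xi/\rho$, $|\nabla\eta|^2=2\eta/\rho$, $\nabla\xi\cdot\nabla\eta=0$ and $L\xi=L\eta=2(1-s)/\rho$. Therefore
\begin{equation}\label{eq:L}
L=\Delta_{x'}+\frac4{\xi+\eta}\Big(\xi\partial_\xi^2+(1-s)\partial_\xi+\eta\partial_\eta^2+(1-s)\partial_\eta\Big).
\end{equation}
For $k\in\mathbb N$ define
\[
\Z_k=\big\{\Psi=\xi^sP(x',\xi,\eta):\ P\text{ a homogeneous polynomial of degree }k,\ L\Psi=0\text{ in }\R^{N+1}_+\big\}.
\]
These functions are continuous on $\overline{\R^{N+1}_+}$, homogeneous of degree $k+s$, and zero on $\Gamma^+$. They belong to $\X_0$, because $\xi$ and $\eta$ are Lipschitz and $t^a|\nabla\xi^s|^2=2s^2\rho^{-1}\cot^a(\omega/2)$ is integrable on $B_1^+$.

\begin{Proposition}\label{p:model}
The spaces $\Z_k$ have the following properties.
\begin{itemize}
\item[\rm(i)] $D(\Psi,w)=(k+s)(\Psi,w)_S$ for all $\Psi\in\Z_k$ and $w\in\X_0$.
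\item[\rm(ii)] Each $\Z_k$ is nontrivial, and the restrictions to $\Sp$ of the elements of $\bigcup_k\Z_k$ span a dense subspace of $L^2(\Sp,t^adS)$.
\item[\rm(iii)] The eigenvalues of \eqref{eq:eig} are the numbers $\mu_k$, $k\in\mathbb N$, and the eigenspace of $\mu_k$ is $\Z_k|_{\Sp}$.
\item[\rm(iv)] If $\Psi\in\Z_k\setminus\{0\}$, then $\Tr\Psi\not\equiv0$ in $B_1'$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Smooth functions vanishing near $\Gamma^+$ are dense in $\X_0$: dilate slightly, cut off outside $B_1$, and apply Lemma \ref{l:dense} with $g=0$. So let $w$ be such a function. Away from $\Gamma^+$, the formula for $\Psi$ defines a smooth function which is even in $t$, so $t^a\partial_t\Psi=O(t^{1+a})$ on the support of $w$. Integration by parts then leaves only the term on $\Sp$, where $\partial_{|z|}\Psi=(k+s)\Psi$.

(ii) We start with solutions independent of $x'$. For $j\in\mathbb N$ let
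\[
\Psi_j=\sum_{i=0}^jc_i\,\xi^{s+i}\eta^{j-i},\qquad c_0=1,\quad c_{i+1}=-\frac{(j-i)(j-i-s)}{(i+1)(i+1+s)}\,c_i.
\]
By \eqref{eq:L}, $L\Psi_j=0$, so $\Psi_j\in\Z_j\setminus\{0\}$. Since the $c_i$ alternate in sign,
\[
\Psi_j=\rho^{j+s}(1-\cos\omega)^s\,q_j(\cos\omega),
\]
where $q_j$ is a polynomial of degree exactly $j$, with leading coefficient $\sum_i|c_i|$.

Next let $P(x')$ be a homogeneous polynomial of degree $m$, and put $f_i=\Psi_j\,\Delta_{x'}^iP$. Then $Lf_i=f_{i+1}$, and $f_i$ is homogeneous of degree $j+m+s-2i$. Hence
\[
L(|z|^{2i}f_i)=|z|^{2i}f_{i+1}+d_i|z|^{2i-2}f_i,\qquad d_i=2i(N+2j+2m-2i).
\]
We have $d_i>0$ for $1\leq i\leq m/2$, and $f_i=0$ for $i>m/2$. So $L$ annihilates
\[
f_0+\sum_{1\leq i\leq m/2}\frac{(-1)^i}{d_1\cdots d_i}\,|z|^{2i}f_i.
\]
This function belongs to $\Z_{j+m}$, because $|z|^2=|x'|^2+\frac14(\xi+\eta)^2$. On $\Sp$ it equals $\Psi_j\,(P+\tilde P)$, where $\tilde P(x')$ is a polynomial of degree less than $m$. By induction on $m$, the span in (ii) contains $\Psi_jP|_{\Sp}$ for every $j$ and every polynomial $P(x')$.

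Suppose that $\psi\in L^2(\Sp,t^adS)$ is orthogonal to all these products. Parametrize $\Sp$ by $|x'|<1$ and $0<\omega<\pi$, so that $\rho=(1-|x'|^2)^{1/2}$ and $dS=dx'\,d\omega$. For each $j$, the integrable function
\[
x'\mapsto\rho^{j+s+a}\int_0^\pi\psi(x',\omega)\,(1-\cos\omega)^s(\sin\omega)^a\,q_j(\cos\omega)\,d\omega
\]
has all its moments equal to zero. By the Weierstrass theorem it vanishes a.e. Thus, for a.e. $x'$, the integrable function $\psi(x',\omega)(1-\cos\omega)^s(\sin\omega)^a$ of $\omega$ is orthogonal to all polynomials in $\cos\omega$. The Weierstrass theorem now gives $\psi=0$.

(iii) Let $\Psi\in\Z_k$ and $\gamma=k+s$. Approximate $\Psi$ in $\X$ by smooth functions vanishing near $\Gamma^+$. By Fubini's theorem, a subsequence converges in the weighted $H^1$ norm on almost every half-sphere centred at $0$. By homogeneity, $\Psi|_{\Sp}\in\mathcal H_0$. For $\varphi\in C_c^\infty(\overline{\Sp}\setminus\Gamma^+)$, part (i) with $w=|z|^\gamma\varphi(z/|z|)$ reads
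\[
\frac1{N-2s+2\gamma}\int_{\Sp}t^a\big(\gamma^2\Psi\varphi+\nabla_{\mathbb S^N}\Psi\cdot\nabla_{\mathbb S^N}\varphi\big)dS=\gamma\,(\Psi,\varphi)_S.
\]
This is \eqref{eq:eig} with $\mu=\gamma(\gamma+N-2s)=\mu_k$. Eigenfunctions with different eigenvalues are orthogonal in $L^2(\Sp,t^adS)$, so by (ii) there are no other eigenvalues or eigenfunctions.

(iv) The set $\{t=0,\ x_N<0\}$ corresponds to $\{\eta=0,\ \xi>0\}$. If $\Psi\neq0$ had zero trace, we could therefore write $\Psi=\xi^s\eta^mP_1(x',\xi,\eta)$, with $m\geq1$ and a polynomial $P_1$ such that $P_1(x',\xi,0)\not\equiv0$. By \eqref{eq:L},
\[
0=\lim_{\eta\to0^+}\eta^{1-m}L\Psi=4m(m-s)\,\xi^{s-1}P_1(x',\xi,0),
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. Abatangelo, X. Ros-Oton, \emph{Obstacle problems for integro-differential operators: higher regularity of free boundaries}, Adv. Math. 360 (2020), 106931.

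\bibitem{AE} V. Adolfsson, L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique continuation at the boundary}, Comm. Pure Appl. Math. 50 (1997), 935--969.

\bibitem{AP} R. P. Agarwal, M. Pituk, \emph{Asymptotic expansions for higher-order scalar difference equations}, Adv. Difference Equ. 2007, Art. ID 67492.

\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{DFS} A. De Luca, V. Felli, G. Siclari, \emph{Strong unique continuation from the boundary for the spectral fractional Laplacian}, arXiv:2301.11677.

\bibitem{DFV} A. De Luca, V. Felli, S. Vita, \emph{Strong unique continuation and local asymptotics at the boundary for fractional elliptic equations}, Adv. Math. 400 (2022), 108279; arXiv:2103.04665.

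\bibitem{DFVcone} A. De Luca, V. Felli, S. Vita, \emph{Unique continuation from conical boundary points for fractional equations}, arXiv:2405.12718.

\bibitem{DFVedge} A. De Luca, V. Felli, S. Vita, \emph{Edge asymptotics for weighted Robin equations on cylinders with applications to spectral fractional Laplacians}, arXiv:2607.29547.

\bibitem{DS} D. De Silva, O. Savin, \emph{$C^\infty$ regularity of certain thin free boundaries}, arXiv:1402.1098.

\bibitem{FF} M. M. Fall, V. Felli, \emph{Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations 39 (2014), 354--397.

\bibitem{GL} N. Garofalo, F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{Han} Q. Han, \emph{Singular sets of solutions to elliptic equations}, Indiana Univ. Math. J. 43 (1994), 983--1002.

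\bibitem{JN} Y. Jhaveri, R. Neumayer, \emph{Higher regularity of the free boundary in the obstacle problem for the fractional Laplacian}, arXiv:1606.01222.

\bibitem{JLX} T. Jin, Y. Y. Li, J. Xiong, \emph{On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions}, J. Eur. Math. Soc. 16 (2014), 1111--1171.

\bibitem{KZ} C. Kenig, Z. Zhao, \emph{Expansion of harmonic functions near the boundary of Dini domains}, arXiv:2107.06324.

\bibitem{Ki} T. Kilpel\"ainen, \emph{Weighted Sobolev spaces and capacity}, Ann. Acad. Sci. Fenn. Ser. A I Math. 19 (1994), 95--113.

\bibitem{KRS} H. Koch, A. R\"uland, W. Shi, \emph{Higher regularity for the fractional thin obstacle problem}, arXiv:1605.06662.

\bibitem{KL} D. Kriventsov, Z. Li, \emph{Asymptotic expansions for harmonic functions at conical boundary points}, arXiv:2307.10517.

\bibitem{KN} I. Kukavica, K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998), 441--446.

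\bibitem{Ne} A. Nekvinda, \emph{Characterization of traces of the weighted Sobolev space $W^{1,p}(\Omega,d_M^\epsilon)$ on $M$}, Czechoslovak Math. J. 43 (1993), 695--711.

\bibitem{RS1} X. Ros-Oton, J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem{RS2} X. Ros-Oton, J. Serra, \emph{Nonexistence results for nonlocal equations with critical and supercritical nonlinearities}, Comm. Partial Differential Equations 40 (2015), 115--133.

\bibitem{Ru} A. R\"uland, \emph{Unique continuation for fractional Schr\"odinger equations with rough potentials}, Comm. Partial Differential Equations 40 (2015), 77--114.

\end{thebibliography}

\end{document}
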